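\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\step}[2]{\smallskip\noindent #1. \textit{#2}.}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
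\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title[Minimising movements for a cross-diffusion system]{Convergence of the minimising movement scheme for a degenerate cross-diffusion system with drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimising movement (JKO) scheme for two species driven by a common porous medium pressure and by independent drifts converges, along subsequences, to weak solutions. This holds in every dimension, for all initial data of finite energy, and for equal or different mobilities. For finite exponents, it settles the convergence problem left open by Kim and M\'esz\'aros, who treated one-dimensional segregated data ordered by the drifts. The pressure gradients converge strongly and the limits satisfy the energy identity. For equal mobilities, we also show that a limit can be segregated only if it is layered monotonically along the relative drift. The proof combines De Giorgi bounds, a Hessian estimate and Kruzhkov-type balance laws, all at the discrete level, with a rigidity result for H-measures.
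\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider two populations on a bounded domain $\Omega\subset\R^d$, $d\ge1$, evolving by
\begin{equation}\label{eq:main}
\partial_t\varrho_i=a_i\dv\big(\varrho_i\nabla(f'(\varrho_1+\varrho_2)+V_i)\big),\qquad i=1,2,
\end{equation}
with no-flux boundary conditions. Here $f(s)=s^\alpha/(\alpha-1)$ with $\alpha>1$, the mobilities $a_i$ are positive constants, and the potentials $V_i$ are given. We write $S=\varrho_1+\varrho_2$ for the sum and $p=f'(S)$ for the pressure. Formally, \eqref{eq:main} is the gradient flow of
\[
\mathrm E[\varrho]=\int_\Omega\big(f(S)+V_1\varrho_1+V_2\varrho_2\big)\d x
\]
in a product of two Wasserstein spaces. We show that every limit of the associated variational scheme is indeed a weak solution of \eqref{eq:main}.

\subsection{Context and novelty}

\subsubsection{Background}
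Systems with a common pressure describe populations which avoid crowding \cite{BT,BGHP} and competing tissues \cite{LLP}. The diffusion acts on the sum alone, so the individual densities may jump or oscillate. The energy is not geodesically semiconvex, and the general theory \cite{AGS} does not apply. In any approximation, the flux $\varrho_i\nabla p$ is \emph{a priori} a product of two weakly convergent factors.

\subsubsection{State-of-the-art for system \eqref{eq:main}}
The scheme of Jordan--Kinderlehrer--Otto \cite{JKO} for \eqref{eq:main} was introduced by Kim and M\'esz\'aros \cite{KM}. For general data they identified only the sum of the two fluxes. They obtained a weak solution under the hypothesis that each density converges almost everywhere, and verified this hypothesis for $d=1$ and segregated data ordered according to the drifts. The convergence problem is also solved when self-diffusion is added \cite{Lab}. For a saturated incompressible mixture under gravity in one dimension, the scheme is known to produce the entropy solution of Burgers' equation \cite{Otto,GO}.

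Subsequent progress on existence used other approximations. In one dimension, solutions were built through $BV$ estimates \cite{MP1,ES,MP2}, compensated compactness \cite{Skr} and an Ole\u{\i}nik estimate \cite{Par}; different mobilities are considered in \cite{Elb}. Santambrogio and Schulz \cite{SS} constructed segregated solutions on the line for arbitrary orderings, by a variational scheme in Lagrangian coordinates which forbids the species to cross. Very recently, Makida and Murakawa \cite{MM} proved existence on the torus in every dimension, for $a_1=a_2$ and bounded data, by vanishing viscosity.

Weak solutions are not unique, and the segregated and viscous constructions may disagree \cite{CJSY,EP,Par}. The existence results therefore do not tell us what the Wasserstein scheme does in the limit.

\subsubsection{Novelty}
We prove that all limits of the scheme of \cite{KM} solve \eqref{eq:main}, with no condition on the dimension, on the arrangement of the species, or on the mobilities. Strong convergence of the individual densities is not needed. We also determine a necessary condition for a limit to be segregated, which in general excludes solutions of the type constructed in \cite{SS}.

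The idea of controlling $\nabla p$ through balance laws for nonlinear functions of the composition, together with an energy comparison, is due to \cite{Skr} in one dimension and to \cite{MM} in higher dimensions. In those works the balance laws come from the chain rule for a viscous equation. No such rule is available for the scheme, where the species are moved by two different optimal maps, and most of our work goes into replacing it. Our Proposition \ref{prop:rigid} plays the role of the flux identification lemma of \cite{MM}. It has a different proof, and allows $a_1\ne a_2$.

\subsection{Set-up}

\subsubsection{The scheme}
Given $\varrho^0=(\varrho_1^0,\varrho_2^0)$ and a time-step $\tau\in(0,1)$, define
\begin{equation}\label{eq:JKO}
\varrho^n\in\argmin_{\varrho\in\mathrm{Prob}(\Omega)^2}\Big\{\mathrm E[\varrho]+\sum_{i=1}^2\frac{W_2^2(\varrho_i,\varrho_i^{n-1})}{2a_i\tau}\Big\},\qquad n\ge1.
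\end{equation}
Minimisers exist by the direct method. We set $\varrho_\tau(t)=\varrho^n$ for $t\in((n-1)\tau,n\tau]$. A curve $\varrho$ is a \emph{minimising movement} if, along some sequence $\tau\to0$, we have $\varrho_\tau(t)\rightharpoonup\varrho(t)$ weakly in $L^\alpha(\Omega)^2$ for all $t\ge0$.

\subsubsection{Strategy}
Let $\theta=\varrho_1/S$, and take $a_1=a_2=1$ for this discussion. For $k\in[0,1]$, the function $\sigma=S|\theta-k|$ formally satisfies
\begin{equation}\label{eq:formal}
\partial_t\sigma-\dv\big(\sigma\nabla(p+(1-k)V_1+kV_2)\big)=k(1-k)\operatorname{sign}(\theta-k)\dv\big(S\nabla(V_1-V_2)\big).
\end{equation}
The right-hand side is integrable away from vacuum, so we first prove local lower bounds for $S_\tau$. Next, the remainder in the displacement convexity of the Boltzmann entropy shows that $\tau D^2p_\tau$ is small outside a set of measure $O(\tau)$. Off this set we can compare the Monge--Amp\`ere equations of the two species, and obtain a discrete form of \eqref{eq:formal}. Finally, we test \eqref{eq:formal} against the oscillations of $\nabla p_\tau$, choosing $k$ \emph{as a function of the frequency} so that the transport terms cancel. What remains is bounded below by a sum of squares. Together with the energy inequality, this forces $\nabla p_\tau$ to converge strongly.

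\subsection{Plan of the paper and notations}

\subsubsection{Organisation of the paper}
\S\ref{sec:func} collects analytic tools, and \S\ref{sec:results} states the theorems. The scheme is studied in \S\ref{sec:scheme} (optimality conditions), \S\ref{sec:bounds} (pointwise bounds) and \S\ref{sec:entropy} (entropy balances). The rigidity result is in \S\ref{sec:rigid}, and we pass to the limit in \S\ref{sec:limit}.

\subsubsection{Notations}
We put $q_i=p+V_i$. A subscript $\tau$ denotes the piecewise constant interpolation of a discrete quantity. We drop the superscript $n$ when only the current step is involved. The operators $\nabla,\dv,D^2$ act in $x$ unless indicated otherwise. A bar over a sequence denotes its weak limit, $|E|$ is the Lebesgue measure of $E$, and $^*$ is complex conjugation. Positive constants $c,C$ never depend on $\tau$ or $n$.

\section{Functional Framework}\label{sec:func}

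Let $Q=I\times B$ be a bounded cylinder in $\R^{1+d}$, with $I$ an interval and $B$ a ball. We write $\xi=(\xi_0,\xi')\in\mathbb S^d$ for space-time frequencies, and $\chi(D)$ for the Fourier multiplier with symbol $\chi(\xi/|\xi|)$. We use two published results.

\begin{thm}[H-measures \cite{Tar,Ger}]
Given countably many real sequences bounded in $L^2(Q)$, there is a subsequence along which they converge weakly, and any two of them admit a finite complex measure $\HH(u,v)$ on $Q\times\mathbb S^d$ such that
\[
\int\varphi_1\varphi_2\chi\d\HH(u,v)=\lim_{\tau\to0}\int\varphi_1(u_\tau-\bar u)\,\big(\chi(D)(\varphi_2(v_\tau-\bar v))\big)^*
\]
for all real $\varphi_1,\varphi_2\in C_c(Q)$ and $\chi\in C^\infty(\mathbb S^d)$. For each finite subfamily, the matrix of these measures is Hermitian and non-negative.
\end{thm}

\begin{thm}[Div-curl lemma \cite{CDM}]\label{thm:CDM}
Let $F_\tau\rightharpoonup F$ and $v_\tau\rightharpoonup v$ in $L^2(Q;\R^{1+d})$, with $F_\tau\cdot v_\tau$ equi-integrable. If $\dv_{t,x}F_\tau$ and $\operatorname{curl}_{t,x}v_\tau$ converge in $W^{-1,1}(Q):=(W_0^{1,\infty}(Q))'$, then $F_\tau\cdot v_\tau\to F\cdot v$ in distributions.
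\end{thm}

We always pass to a subsequence along which the countably many H-measures and weak limits under consideration exist. Fix a sequence $g_\tau$ such that
\begin{equation}\label{eq:g}
g_\tau\rightharpoonup0\text{ in }L^2(Q;\R^d),\qquad|g_\tau|^2\text{ is equi-integrable},\qquad g_\tau-\nabla\pi_\tau\to0\text{ in }L^1(Q),
\end{equation}
for some functions $\pi_\tau$. Set $\nu=\sum_j\HH(g^j,g^j)$. By equi-integrability, the projection of $\nu$ on $Q$ is absolutely continuous. By Cauchy--Schwarz, $\HH(u,g^j)\ll\nu$. For a scalar sequence $u_\tau$ and an $\R^d$-valued sequence $w_\tau$, both bounded in $L^2$, we define
\[
[u]=\Big(\frac{\mathrm d\HH(u,g^j)}{\mathrm d\nu}\Big)_{j=1}^d\in\mathbb C^d,\qquad\langle w\rangle=\sum_{j=1}^d[w^j]_j\in\mathbb C.
\]
In particular $\langle g\rangle=1$, and $[u]=0$ if $u_\tau$ does not depend on $\tau$.

\begin{lemma}[Rules of calculus]\label{lem:rules}
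The following hold, the pointwise identities being valid $\nu$-a.e.
\begin{enumerate}
\item[(i)] $\|[u]\|_{L^2(\nu)}\le\limsup\|u_\tau\|_{L^2}$. For $0\le\varphi\in C_c(Q)$,
\[
\int\varphi\langle w\rangle\d\nu=\int_Q\varphi\,\overline{w\cdot g},\qquad\int\varphi|\langle w\rangle|^2\d\nu+\int_Q\varphi|\bar w|^2\le\lim\int_Q\varphi|w_\tau|^2.
\]
\item[(ii)] If $u_\tau\to0$ in $L^1$, then $[u]=0$. Moreover, $[\psi u]=\psi[u]$ if $\psi\in L^\infty(Q)$, or if $\psi\in L^2(Q)$ and $u_\tau$ is bounded in $L^\infty$.
\item[(iii)] If $\dv_{t,x}F_\tau$ converges in $W^{-1,1}(Q')$ for all cylinders $Q'\Subset Q$, then $\sum_{j=0}^d\xi_j[F^j]=0$.
\item[(iv)] $\sum_{j=1}^d\xi_j[w^j]=\langle w\rangle\xi'$.
\item[(v)] If $\omega_\tau$ are even mollifiers in $x$ with vanishing radii, and $\omega_\tau*g_\tau-g_\tau\to0$ in $L^1_\loc(Q)$, then $[\omega*u]=[u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives $|[u]|^2\nu\le\HH(u,u)$ and $|\langle w\rangle|^2\nu\le\sum_j\HH(w^j,w^j)$. Taking $\chi=1$ yields (i).

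Since $\chi(D)$ is bounded on $L^2$ and on $L^4$, the functions $|\chi(D)(\varphi g_\tau)|^2$ are equi-integrable. Thus the pairing of $\chi(D)(\varphi g_\tau)$ with functions bounded in $L^2$ and small in $L^1$ is uniformly small. This proves the first claim of (ii). It also lets us pass from continuous $\psi$ to bounded $\psi$ by bounded a.e.\ approximation. The case $\psi\in L^2$ follows by truncation and (i).

For (iii), apply Theorem \ref{thm:CDM} to $F_\tau-\bar F$ and the real and imaginary parts of the curl-free fields $\frac{D}{|D|}\chi(D)(\varphi g^l_\tau)$.

By \eqref{eq:g}, $\partial_jg^l_\tau-\partial_lg^j_\tau\to0$ in $W^{-1,1}$. Hence (iii) gives $\xi_j\HH(g^l,g^m)=\xi_l\HH(g^j,g^m)$ for $1\le j,l,m\le d$. By non-negativity of the matrix of H-measures, $\xi_j[u]_l=\xi_l[u]_j$ for every $u$, which implies (iv).

For (v), convolution with $\omega_\tau$ is self-adjoint, commutes with $\chi(D)$, and commutes with continuous cut-offs up to an operator of vanishing norm. It can therefore be moved onto $\varphi g_\tau$, and $\omega_\tau*(\varphi g_\tau)-\varphi g_\tau\to0$ in $L^2$ by equi-integrability.
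\end{proof}

For the scheme, De Giorgi's iteration has to stop after $j_\tau:=\lfloor\frac14\log_2(1/\tau)\rfloor$ steps. Note that $2^{-j}\ge\tau^{1/4}$ for $j\le j_\tau$.

\begin{lemma}[Finite iteration]\label{lem:iter}
Let $b\ge1$ and $\Lambda=\max\{b^{d/2},16^{d+2}\}$. If non-negative numbers $Y_j$ satisfy $Y_{j+1}\le\gamma b^jY_j^{1+2/d}$ for $j<j_\tau$, and $\gamma\Lambda Y_0^{2/d}\le1$, then $Y_{j_\tau}\le\Lambda Y_0\tau^{d+2}$.
\end{lemma}

\begin{proof}
By induction, $Y_j\le\Lambda^{-j}Y_0$.
\end{proof}

We combine this lemma with the parabolic Sobolev inequality \cite[Chapter I]{DiB}
\begin{equation}\label{eq:sob}
\int_I\int_\Omega|v|^{2+4/d}\le C\Big(\sup_{t\in I}\int_\Omega v^2+\int_I\int_\Omega|\nabla v|^2\Big)^{1+2/d}.
\end{equation}
The constant depends on $\Omega$ and an upper bound for $|I|$. It depends only on $d$ if $v$ vanishes on $\partial\Omega$.

\section{Main Results}\label{sec:results}

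\begin{assumption}\label{ass}
The set $\Omega\subset\R^d$ is a bounded Lipschitz domain, $\alpha>1$ and $a_1,a_2>0$. The potentials $V_i$ are restrictions of functions in $C^2_c(\R^d)$, and $\varrho_i^0\in L^\alpha(\Omega)\cap\mathrm{Prob}(\Omega)$.
\end{assumption}

When $S^{\alpha-1/2}\in H^1$, we define $\nabla p$ on $\{S>0\}$ by $\sqrt S\,\nabla p=\frac{\alpha}{\alpha-1/2}\nabla S^{\alpha-1/2}$, and set $\nabla p=0$ elsewhere.

\begin{definition}[Weak solution]
A weakly continuous curve $\varrho:[0,\infty)\to(L^\alpha(\Omega)\cap\mathrm{Prob}(\Omega))^2$ is a \emph{weak solution} of \eqref{eq:main} if $S^{\alpha-1/2}\in L^2_\loc([0,\infty);H^1(\Omega))$ and the fields $\m_i=a_i\varrho_i\nabla(p+V_i)$ satisfy
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\big(\varrho_i\partial_t\varphi-\m_i\cdot\nabla\varphi\big)+\int_\Omega\varrho_i^0\varphi(0,\cdot)=0\qquad\forall\varphi\in C_c^\infty([0,\infty)\times\R^d).
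\end{equation}
\end{definition}

\begin{thm}[Convergence of the scheme]\label{thm:main}
Under Assumption \ref{ass}, every sequence $\tau\to0$ has a subsequence along which $\varrho_\tau$ converges to a minimising movement. Every minimising movement $\varrho$ is a weak solution of \eqref{eq:main}. Moreover, for all $0<t_0<t_1<\infty$, the sum $S$ is bounded on $(t_0,t_1)\times\Omega$ and, along the sequence defining $\varrho$,
\begin{equation}\label{eq:strong}
\sqrt{S_\tau}\,\nabla p_\tau\to\sqrt S\,\nabla p\qquad\text{strongly in }L^2((t_0,t_1)\times\Omega).
\end{equation}
Finally, for a.e.\ $t>0$,
\begin{equation}\label{eq:EDE}
\mathrm E[\varrho(t)]+\sum_{i=1}^2a_i\int_0^t\!\!\int_\Omega\varrho_i|\nabla(p+V_i)|^2=\mathrm E[\varrho^0].
\end{equation}
\end{thm}

The second theorem describes the segregated states which the scheme can sustain.

\begin{thm}[Segregated minimising movements]\label{thm:seg}
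Let Assumption \ref{ass} hold with $a_1=a_2$, and let $\varrho$ be a minimising movement. Let $U\subset(0,\infty)\times\Omega$ be an open set on which $\operatorname{ess\,inf}S>0$ and $\varrho_1\varrho_2=0$ a.e. Then $\theta=\varrho_1/S$ satisfies $\nabla(V_1-V_2)\cdot\nabla\theta\le0$ in $U$, in the sense that
\[
\iint\theta\dv\big(\varphi\nabla(V_1-V_2)\big)\ge0\qquad\text{for all }0\le\varphi\in C_c^\infty(U).
\]
\end{thm}

\begin{rem}[Comments on the main results]
For $d=1$, Theorem \ref{thm:seg} allows the first species to lie immediately to the left of the second, at positive density, only where $V_1'\ge V_2'$. This is a local form of the ordering condition of \cite{KM}, which thus turns out to be necessary. The construction of \cite{SS} preserves the ordering whatever the drifts. On a bounded interval, such a solution is not a minimising movement for \eqref{eq:JKO} if it carries an interface violating this condition during an interval of time. For viscous limits in one dimension, the analogous phenomenon was found in \cite{CJSY,EP,Par}.

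We do not prove uniqueness of the minimising movement, or strong convergence of the individual densities. The cases $\alpha\le1$ and $\alpha=\infty$, and systems with three or more different drifts, are not covered.
\end{rem}

\section{The Minimising Movement Scheme}\label{sec:scheme}

We need a version of the optimality conditions of \cite{KM} with a specific choice of Kantorovich potentials. For $n\ge1$, $y\in\overline\Omega$ and $x\in\R^d$, set
\[
\psi_i(y)=\operatorname*{ess\,inf}_{z\in\Omega}\Big\{q_i(z)+\frac{|z-y|^2}{2a_i\tau}\Big\},\qquad\hat q_i(x)=\max_{y\in\overline\Omega}\Big\{\psi_i(y)-\frac{|x-y|^2}{2a_i\tau}\Big\},
\]
and $T_i=\mathrm{id}+a_i\tau\nabla\hat q_i$. The map $T_i$ is the gradient of a convex function.

\begin{lemma}[Optimality conditions]\label{lem:opt}
We have $\hat q_i\le q_i$ in $\Omega$, with equality $\varrho_i^n$-a.e., and $T_i$ is the optimal map from $\varrho_i^n$ to $\varrho_i^{n-1}$. The pressure has the representative $p=\max\{0,\hat q_1-V_1,\hat q_2-V_2\}$, which is Lipschitz on $\overline\Omega$ and satisfies $D^2p\ge-C/\tau$. Furthermore, for some $c_0,C_0>0$,
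\begin{equation}\label{eq:key}
p(T_ix)\ge p(x)+c_0\tau|\nabla p(x)|^2-C_0\tau\qquad\text{for }\varrho_i^n\text{-a.e. }x.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\varrho$ be a bounded probability density, and replace $\varrho_i^n$ by $(1-\eps)\varrho_i^n+\eps\tilde\varrho$ in \eqref{eq:JKO}. Using the convexity of $W_2^2$ and letting $\eps\to0$, we get
\[
\int q_i\varrho_i^n+\frac{W_2^2(\varrho_i^n,\varrho_i^{n-1})}{2a_i\tau}\le\int q_i\tilde\varrho+\frac{W_2^2(\tilde\varrho,\varrho_i^{n-1})}{2a_i\tau}.
\]
The infimum of the right-hand side is at most $\int\psi_i\varrho_i^{n-1}$. To see this, split $\Omega$ into finitely many small cells. Spread the mass of each cell uniformly on a set of positive measure where the essential infimum defining $\psi_i$, at one point of the cell, is almost attained.

On the other hand, $q_i(x)+|x-y|^2/(2a_i\tau)\ge\psi_i(y)$ for a.e.\ $x$ and all $y$. Hence equality holds a.e.\ for an optimal plan. It follows that $\hat q_i=q_i$ holds $\varrho_i^n$-a.e., and that the plan is induced by $T_i$. The formula for $p$ follows, because at a.e.\ point either $p=0$ or some $\varrho_i^n$ is positive.

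Finally, $\nabla\hat q_i=\nabla q_i$ a.e.\ on $\{\hat q_i=q_i\}$, so for $\varrho_i^n$-a.e.\ $x$,
\[
q_i(T_ix)\ge\psi_i(T_ix)=q_i(x)+\tfrac12a_i\tau|\nabla q_i(x)|^2.
\]
Since $V_i$ is Lipschitz, Young's inequality gives \eqref{eq:key}.
\end{proof}

Write $D^2_a$ for the absolutely continuous part of the Hessian. Almost everywhere on the \emph{contact set} $\mathcal C_i=\{x\in\Omega:\hat q_i=q_i\}$, we have
\[
T_i=\mathrm{id}+a_i\tau\nabla q_i,\qquad\J_i:=\det\nabla T_i=\det(\mathrm{Id}+a_i\tau D_a^2q_i).
\]
Let $\Sigma_i\subset\Omega$ be the set where $\nabla T_i$ exists in the sense of Alexandrov and is invertible. The change of variables theorem for gradients of convex functions \cite[\S4]{McC} states that $\varrho_i^n$ is concentrated on $\Sigma_i$, and that
\begin{equation}\label{eq:MA}
(T_i)_\#(\J_i\one_E)=\one_{T_i(E)}\quad\text{for Borel }E\subset\Sigma_i,\qquad\varrho_i^n=\varrho_i^{n-1}(T_i)\J_i\quad\text{a.e.\ on }\Sigma_i.
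\end{equation}
The second identity includes the points of $\Sigma_i$ where $\varrho_i^n=0$. Indeed, by convexity no other point has the same image as a point of $\Sigma_i$, so $\int_E\varrho_i^n=\int_{T_i(E)}\varrho_i^{n-1}$ for every $E\subset\Sigma_i$.

For bounded Borel $\varphi$, we have
\begin{equation}\label{eq:push}
\int\varphi\,(S^{n-1}-S^n)=\sum_i\int\varrho_i^n\big(\varphi(T_i)-\varphi\big).
\end{equation}
Define the discrete dissipation
\begin{equation}\label{eq:X}
X^n:=\frac1\tau\sum_i\varrho_i^n\big(p^n(T_i)-p^n\big)\ge c_0S^n|\nabla p^n|^2-C_0S^n.
\end{equation}
Taking $\varphi=p^n$ in \eqref{eq:push} gives
\begin{equation}\label{eq:energy}
\int\big(f(S^{n-1})-f(S^n)\big)=\tau\int X^n+\int\mathcal R^n,
\end{equation}
where $\mathcal R^n=f(S^{n-1})-f(S^n)-f'(S^n)(S^{n-1}-S^n)\ge0$. Summing \eqref{eq:energy}, and using the minimality in \eqref{eq:JKO}, we obtain for each $t_1<\infty$
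\begin{equation}\label{eq:basic}
\sup_t\int S_\tau^\alpha+\int_0^{t_1}\!\!\int\big(S_\tau|\nabla p_\tau|^2+|X_\tau|\big)+\sum_{n\tau\le t_1}\Big(\int\mathcal R^n+\frac1\tau\sum_iW_2^2(\varrho_i^n,\varrho_i^{n-1})\Big)\le C.
\end{equation}

\begin{lemma}[Compactness]\label{lem:cpt}
Along a subsequence, $\varrho_\tau$ converges to a weakly continuous minimising movement, $S_\tau\to S$ a.e.\ and in $L^1((0,t_1)\times\Omega)$, and $S_\tau^{\alpha-1/2}\rightharpoonup S^{\alpha-1/2}$ in $L^2(0,t_1;H^1)$, for every $t_1$. The fields $\m_{i,\tau}=a_i\varrho_{i,\tau}\nabla q_{i,\tau}$ converge weakly in $L^1$ to fields $\m_i\in\sqrt S\,L^2((0,t_1)\times\Omega)$ which satisfy \eqref{eq:weak}.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $W_2^2(\varrho_{i,\tau}(t),\varrho_{i,\tau}(s))\le C(|t-s|+\tau)$, which gives the first claim by the Ascoli--Arzel\`a argument. Next, $\nabla S_\tau^\alpha=S_\tau\nabla p_\tau$ is bounded in $L^1$, and $|s-s'|^\alpha\le|s^\alpha-s'^\alpha|$. Thus $S_\tau$ is uniformly approximated in $L^1$ by its spatial mollifications, which converge pointwise. This proves strong convergence of $S_\tau$, and the $H^1$ statement follows from \eqref{eq:basic}.

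The fields $\m_{i,\tau}/\sqrt{S_\tau}$ are bounded in $L^2$ and $\sqrt{S_\tau}\to\sqrt S$ in $L^2$, which gives the limits $\m_i$. Lastly, Taylor's formula yields
\[
\int\varphi(\varrho_i^{n-1}-\varrho_i^n)=\tau\int\m_i^n\cdot\nabla\varphi+O\big(\|D^2\varphi\|_\infty W_2^2(\varrho_i^n,\varrho_i^{n-1})\big).
\]
The errors sum to $O(\tau)$, and \eqref{eq:weak} follows.
\end{proof}

From now on we fix a minimising movement, and a sequence $\tau\to0$ as in Lemma \ref{lem:cpt}. Our goal is to prove that $\m_i=a_i\varrho_i\nabla q_i$. We put $\m=\m_1+\m_2$.

\section{Pointwise Bounds on the Pressure}\label{sec:bounds}

In both proofs of this section, De Giorgi's iteration shows that an exceptional set has measure $O(\tau^{d+2})$. The regularity of a single step then shows that such a set must be empty.

\begin{prop}[Upper bound]\label{prop:upper}
Let $0<t_0<t_1$. For small $\tau$ and $n\tau\in[t_0,t_1]$, we have
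\begin{equation}\label{eq:lip}
p^n\le C,\qquad|\nabla p^n|\le C\tau^{-1/2},\qquad|T_i-\mathrm{id}|\le C\sqrt\tau\ \text{ a.e.\ on }\mathcal C_i.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:key}, it suffices to prove the first bound. We may round $t_1$ up to a multiple of $\tau$.

\step{1}{Iteration} Let $\beta=\alpha/(\alpha-1)$, so that $S=cp^{\beta-1}$. For $K\ge1$, set
\[
k_j=K(2-2^{-j}),\qquad s_j=t_0(1-2^{-j-1}),\qquad Y_j=\int_{s_j}^{t_1}\!\!\int p_\tau^\beta\one_{\{p_\tau>k_j\}}.
\]
By \eqref{eq:basic}, $Y_0\le C$. Let $\Psi(s)=\int_0^s(f'-k_j)_+$. The convexity of $\Psi$ and of $(\,\cdot-k_j)_+$, with \eqref{eq:push} and \eqref{eq:key}, gives
\[
\int\big(\Psi(S^{n-1})-\Psi(S^n)\big)\ge\tau\int_{\{p>k_j\}}S\big(c_0|\nabla p|^2-C_0\big).
\]
Put $v=p^{\beta/2-1}(p-k_j)_+$. Then $cv^2\le\Psi(S)\le Cp^\beta\one_{\{p>k_j\}}$ and $|\nabla v|^2\le CS|\nabla p|^2\one_{\{p>k_j\}}$. For $j<j_\tau$, the interval $(s_j,s_{j+1})$ contains many steps. Summing from one of them at which $\int\Psi(S)\le C2^jY_j$, we get
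\[
\sup_{s_{j+1}\le t\le t_1}\int v_\tau^2+\int_{s_{j+1}}^{t_1}\!\int|\nabla v_\tau|^2\le C2^jY_j.
\]
On $\{p>k_{j+1}\}$ we have $v\ge2^{-j-2}p^{\beta/2}$. Hence \eqref{eq:sob} gives $Y_{j+1}\le K^{-2\beta/d}C^{j+1}Y_j^{1+2/d}$. For $K$ large, Lemma \ref{lem:iter} yields $Y_{j_\tau}\le C\tau^{d+2}$.

\step{2}{From measure to pointwise} Let $x_0$ maximise $p^n$ on $\overline\Omega$. Then $q_i(x_0)=\hat q_i(x_0)$ for some $i$. If $y_0$ attains the maximum defining $\hat q_i(x_0)$, then
\[
q_i(x)\ge q_i(x_0)+\frac{|x_0-y_0|^2-|x-y_0|^2}{2a_i\tau}\qquad\forall x\in\overline\Omega.
\]
The choice $x=y_0$ gives $|x_0-y_0|\le C\sqrt\tau$. Consequently, $p^n\ge p^n(x_0)-C_1$ on $\Omega\cap B_{\sqrt\tau}(x_0)$. If $p^n(x_0)>2K+C_1$, this forces $Y_{j_\tau}\ge c\tau^{1+d/2}$, which is impossible for small $\tau$.
\end{proof}

\begin{definition}[Regular cylinders]
A cylinder $Q\Subset(0,\infty)\times\Omega$ is \emph{regular} if, on a fixed neighbourhood of $\overline Q$, the functions $p_\tau$ are bounded below by a positive constant for all small $\tau$. We denote by $\mathcal O$ the union of all regular open cylinders.
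\end{definition}

\begin{prop}[Lower bound]\label{prop:lower}
The set $\mathcal O$ contains a.e.\ point of $\{S>0\}$. It also contains every open subset of $(0,\infty)\times\Omega$ on which $\operatorname{ess\,inf}S>0$.
\end{prop}

\begin{proof}
Write $Q_r=(t_*-r^2,t_*+r^2)\times B_r(x_*)$. By Lebesgue's differentiation theorem, it suffices to treat a point $(t_*,x_*)$ at which $\{p>3\delta\}$ has density one with respect to the cylinders $Q_r$, for some $\delta>0$. Below, $r\le1$ is small, and $\tau$ is small depending on $r$. The constants may depend on $\delta$ but not on $r$. Set
\[
k_j=\delta(1+2^{-j}),\qquad r_j=\tfrac r2(1+2^{-j}),\qquad Y_j=r^{-d-2}\,|\{p_\tau<k_j\}\cap Q_{r_j}|.
\]

\step{1}{A pointwise inequality} Fix $j<j_\tau$. Let $k=\frac12(k_j+k_{j+1})$ and $w=(k-p^n)_+$. Let $\zeta(x)$ be a cut-off equal to $1$ on $B_{r_{j+1}}$ and supported in $B_{(r_j+r_{j+1})/2}$, with $|\nabla\zeta|\le C2^j/r$. We claim that, for $\varrho_i^n$-a.e.\ $x$ and $y=T_ix$,
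\begin{equation}\label{eq:cacc}
(\zeta^2w)(x)-(\zeta^2w)(y)\ge c\tau\,\zeta^2w|\nabla p|^2(x)-C\tau4^jr^{-2}\one_{\{p<k_j\}\cap B_{r_j}}(x).
\end{equation}
If $p(x)\ge k_j$ or $x\notin B_{r_j}$, all terms vanish by \eqref{eq:key} and \eqref{eq:lip}. If $w(y)=0$, the claim follows from $\tau|\nabla p|^2\le C$. In the remaining case, \eqref{eq:key} gives $w(x)-w(y)\ge c_0\tau|\nabla p|^2-C_0\tau$. Since $|y-x|\le C\tau(1+|\nabla p|)\le C\sqrt\tau$, Young's inequality also gives
\[
\big(\zeta^2(y)-\zeta^2(x)\big)w(y)\le\tfrac12c_0\tau\zeta^2|\nabla p|^2(x)+C\tau4^jr^{-2}.
\]
Combining these bounds with $w\le2\delta$ proves \eqref{eq:cacc}.

\step{2}{Iteration} The convex function $\Psi(s)=\int_s^\infty(k-f')_+$ satisfies $cw^2\le\Psi(S)\le C\one_{\{p<k_j\}}$. By \eqref{eq:push} and \eqref{eq:cacc},
\[
\int\zeta^2\big(\Psi(S^{n-1})-\Psi(S^n)\big)\ge c\tau\int\zeta^2Sw|\nabla p|^2-C\tau4^jr^{-2}|\{p<k_j\}\cap B_{r_j}|.
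\]
Let $v=\zeta\min\{w,\delta/2\}^2$, and note that $S\ge c$ where $w<\delta/2$. Sum the last inequality from a step in $(t_*-r_j^2,t_*-r_{j+1}^2)$ at which $\int\zeta^2\Psi(S)\le C2^jr^dY_j$. On the time interval of $Q_{r_{j+1}}$, this gives
\[
\sup_t\int v_\tau^2+\iint|\nabla v_\tau|^2\le C4^jr^dY_j.
\]
Since $v\ge c4^{-j}$ on $\{p<k_{j+1}\}\cap B_{r_{j+1}}$, \eqref{eq:sob} yields $Y_{j+1}\le C^{j+1}Y_j^{1+2/d}$.

\step{3}{Conclusion} As $p_\tau\to p$ a.e., we can fix $r$ so that $Y_0$ meets the smallness condition of Lemma \ref{lem:iter} for all small $\tau$. Then $Y_{j_\tau}\le C\tau^{d+2}$. If $p_\tau<\delta/2$ at a point of $Q_{r/4}$, then \eqref{eq:lip} gives $p_\tau<\delta$ on a ball of radius $c\sqrt\tau$ during one step. This implies $Y_{j_\tau}\ge c\tau^{1+d/2}$, a contradiction. Hence $Q_{r/8}$ is regular.
\end{proof}

\section{Discrete Entropy Balances}\label{sec:entropy}

Throughout this section, $Q=I\times B$ is regular, $\tau$ is small, and sums in $n$ run over the steps meeting $I$. Slightly larger cylinders are also regular, which leaves room for cut-offs and for displacements of size $\sqrt\tau$. Since $S_\tau$ lies between two positive constants, \eqref{eq:basic} gives
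\begin{equation}\label{eq:local}
\iint_Q\big(|\nabla p_\tau|^2+|\nabla S_\tau|^2\big)+\sum_n\int_B|S^n-S^{n-1}|^2\le C.
\end{equation}

\subsection{The Hessian of the pressure}
Let $A=\tau D_a^2p$. By semiconvexity, the singular part $D_s^2p$ of the Hessian is non-negative, so it is controlled by its trace $\Delta_sp$. Let $L(s)=s\log s$. The next lemma keeps the remainder in McCann's displacement convexity computation \cite{McC}.

\begin{lemma}[Boltzmann entropy]\label{lem:hess}
For $0\le\varphi\in C_c^\infty(B)$, we have
\begin{multline}\label{eq:boltz}
\sum_i\frac1{a_i}\int\Big(\varphi\big(L(\varrho_i^{n-1})-L(\varrho_i^n)\big)-\big(\varphi(T_i)-\varphi\big)\varrho_i^n\log\varrho_i^{n-1}(T_i)\Big)\\
=\mathcal P^n+\tau\int\Big(\nabla(\varphi S)\cdot\nabla p-\varphi\sum_i\varrho_i\Delta V_i\Big),
\end{multline}
with $\mathcal P^n\ge0$. Moreover,
\begin{equation}\label{eq:hess}
\sum_n\Big(\int_B\min\{|A^n|,|A^n|^2\}+\tau\Delta_sp^n(B)\Big)\le C.
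\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:MA}, the left-hand side of \eqref{eq:boltz} equals $-\sum_ia_i^{-1}\int\varphi\varrho_i\log\J_i$. For symmetric $M>-\mathrm{Id}$, let
\[
\Gamma(M)=\tr M-\log\det(\mathrm{Id}+M)\ge c\min\{|M|,|M|^2\}.
\]
Then $-\log\J_i=\Gamma(a_i\tau D_a^2q_i)-a_i\tau\tr D_a^2q_i$. After summing over $i$, the Laplacian of $p$ is multiplied by the Lipschitz function $\varphi S$. Integrating by parts gives \eqref{eq:boltz} with
\[
\mathcal P^n=\sum_i\frac1{a_i}\int\varphi\varrho_i\,\Gamma(a_i\tau D_a^2q_i)+\tau\int\varphi S\d\Delta_sp.
\]
Now fix $\varphi$ and sum in $n$. The first term of \eqref{eq:boltz} telescopes, and the last is bounded by \eqref{eq:local}. The second is bounded because
\[
\int|\varphi(T_i)-\varphi|\,\varrho_i^n\,|\log\varrho_i^{n-1}(T_i)|\le C\tau\int\big(\varrho_i^n|\nabla q_i|^2+\varrho_i^{n-1}\log^2\varrho_i^{n-1}\big).
\]
Thus $\sum_n\mathcal P^n\le C$. Working on a larger ball, with $\varphi=1$ on $B$, and using $\varrho_1+\varrho_2\ge c$, we obtain \eqref{eq:hess}.
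\end{proof}

Let $\omega_\tau$ be an even mollifier in $x$ of radius $\tau^{3/4}$. Since $|A|\le\tau^{1/2}+\tau^{-1/2}\min\{|A|,|A|^2\}$, estimate \eqref{eq:hess} gives $\int_I|D^2p_\tau|(B)\d t\le C\tau^{-1/2}$. Therefore
\begin{equation}\label{eq:moll}
\|\omega_\tau*\nabla p_\tau-\nabla p_\tau\|_{L^1(Q)}\le C\tau^{1/4}.
\end{equation}
For a fixed small $r_0$, define $\M^n(x)=\sup_{r<r_0}\tau|D^2p^n|(B_r(x))/|B_r|$. Apply the weak maximal inequality to $|A|\one_{\{|A|>\eps/2\}}+\tau|D^2_sp|$. By \eqref{eq:hess},
\begin{equation}\label{eq:bad}
\sum_n|\{\M^n>\eps\}\cap B|\le C_\eps\qquad\forall\eps>0.
\end{equation}
In particular, $\M_\tau\to0$ in measure on $Q$.

\begin{lemma}[The good set]\label{lem:good}
There is $\eps_0>0$ such that a.e.\ point of $G^n:=\{\M^n\le\eps_0\}\cap B$ belongs to $\mathcal C_i\cap\Sigma_i$ and satisfies $|A|\le\eps_0$ and $\frac12\le\J_i\le2$, for both $i=1,2$. Furthermore,
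\begin{equation}\label{eq:Xapprox}
X_\tau-\m_\tau\cdot\nabla p_\tau\to0\qquad\text{in measure on }Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $\nabla p$ with $\M(x)\le1$, and let $r<r_0$. By Poincar\'e's inequality on dyadic balls, the mean of $|\nabla p-\nabla p(x)|$ over $B_r(x)$ is at most $Cr\M(x)/\tau$. Integrating along rays, we see that
\[
u(z)=\tau r^{-2}\big(p(x+rz)-p(x)-r\nabla p(x)\cdot z\big)
\]
satisfies $\|u\|_{L^1(B_1)}\le C\M(x)$. As $u+C|z|^2$ is convex, $u$ is $C$-Lipschitz on $B_{3/4}$. Hence $|u|\le C\M(x)^{1/(d+1)}$ on $\overline{B_{1/2}}$, which means that
\begin{equation}\label{eq:taylor}
|p(y)-p(x)-\nabla p(x)\cdot(y-x)|\le C\M(x)^{\frac1{d+1}}\frac{|y-x|^2}\tau\qquad\text{for }|y-x|<\frac{r_0}2.
\end{equation}
Taking $y=T_ix$ bounds $|X-\m\cdot\nabla p|$ by $C\M^{1/(d+1)}(1+|\nabla p|^2)$. This proves \eqref{eq:Xapprox}.

If $\M(x)\le\eps_0$, with $\eps_0$ and $\tau$ small, then
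\[
q_i(y)-q_i(x)-\nabla q_i(x)\cdot(y-x)+\frac{|y-x|^2}{2a_i\tau}\ge0\qquad\forall y\in\overline\Omega.
\]
This follows from \eqref{eq:taylor} when $|y-x|<r_0/2$, and from \eqref{eq:lip} otherwise. So $x$ attains the infimum defining $\psi_i$ at the point $x+a_i\tau\nabla q_i(x)\in\Omega$, and thus $x\in\mathcal C_i$. The other claims follow from $|A|\le\M$ a.e.
\end{proof}

The point of Lemma \ref{lem:good} is that \emph{both} Monge--Amp\`ere equations hold on $G^n$ in terms of the same pressure, even where one of the species is absent.

\subsection{Kruzhkov-type balance laws}
Fix $\lambda>0$. Define smooth positive functions $b_1,b_2$ on $(0,\infty)$ by
\[
b_1(s)+b_2(s)=s,\qquad b_1(s)^{1/a_1}=\lambda\,b_2(s)^{1/a_2}.
\]
Differentiating gives $b_i'=a_ib_i/(a_1b_1+a_2b_2)$. Put $\gamma_1=b_2'$ and $\gamma_2=b_1'$, so that $\gamma_1+\gamma_2=1$, and set
\[
\ell=\varrho_1-b_1(S)=b_2(S)-\varrho_2,\qquad\sigma=|\ell|,\qquad u=\sum_ia_i\gamma_i(S)\nabla q_i.
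\]
When $a_1=a_2$, this $\sigma$ is the function in \eqref{eq:formal}.

\begin{prop}[Approximate conservation]\label{prop:kru}
Let $F_\tau=\omega_\tau*(\sigma_\tau,-\sigma_\tau u_\tau)$, and let $Q'\Subset Q$ be a cylinder. Then
\begin{equation}\label{eq:kru}
\Big|\iint F_\tau\cdot\nabla_{t,x}\varphi\Big|\le C\|\varphi\|_\infty+C\tau^{1/4}\|\nabla_{t,x}\varphi\|_\infty\qquad\forall\varphi\in W_0^{1,\infty}(Q').
\end{equation}
Along any subsequence on which $F_\tau$ converges weakly in $L^2(Q')$, its space-time divergence converges in $W^{-1,1}(Q')$.
\end{prop}

\begin{proof}
The proof is divided into four steps.

\step{1}{A summable remainder} Set $R^n=1$ on $B\setminus G^n$, and on $G^n$ set
\[
R^n=\tau+|A^n|^2+|S^n-S^{n-1}|^2+\sum_i|S^{n-1}(T_i)-S^{n-1}|.
\]
Let $\mathsf M$ be the maximal function of the restriction of $|\nabla S^{n-1}|$ to a slightly larger ball. The pointwise inequality for Sobolev functions gives, on $G^n$,
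\[
|S^{n-1}(T_i)-S^{n-1}|\le C\tau(1+|\nabla p^n|)\big(\mathsf M+\mathsf M(T_i)\big).
\]
By \eqref{eq:MA} and $\J_i\ge\frac12$, we have $\int_{G^n}\mathsf M(T_i)^2\le2\int\mathsf M^2$. The $L^2$ maximal inequality, together with \eqref{eq:local}, \eqref{eq:hess} and \eqref{eq:bad}, now yields
\begin{equation}\label{eq:R}
\sum_n\int_BR^n\le C.
\end{equation}

\step{2}{Comparing the two maps} On $G^n$, equation \eqref{eq:MA} and the two expressions for $\ell$ give
\[
\ell^{n-1}(T_1)\J_1=\ell^n-D_1,\qquad\ell^{n-1}(T_2)\J_2=\ell^n+D_2,
\]
where $D_i=b_i(S^{n-1}(T_i))\J_i-b_i(S^n)$. Write $s=S^{n-1}(x)$. Since $\J_i=1+a_i\tr A+O(|A|^2+\tau)$, Taylor's formula and the expression for $b_i'$ show that
\[
D_i=b_i'(s)\Big((a_1b_1+a_2b_2)(s)\tr A-(S^n-s)\Big)+O(R^n).
\]
The bracket does not depend on $i$. Hence $\gamma_1(s)D_1-\gamma_2(s)D_2=O(R^n)$, and so
\[
\ell^n=\sum_i\gamma_i(s)\,\ell^{n-1}(T_i)\J_i+O(R^n)\qquad\text{on }G^n.
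\]
Define $w_i^n=\big(\gamma_i(S^{n-1})\sigma^{n-1}\big)(T_i)\,\J_i\one_{G^n}$. Taking absolute values above, and using $|D_i|\le C\sqrt{R^n}$, we find on all of $B$
\begin{equation}\label{eq:w}
\sigma^n\le\sum_iw_i^n+C_1R^n,\qquad|w_i^n-\gamma_i(S^n)\sigma^n|\le C\sqrt{R^n}.
\end{equation}
Moreover, \eqref{eq:MA} gives $\sum_i(T_i)_\#w_i^n\le\sigma^{n-1}$.

\step{3}{Bounded production} By Step 2, the function
\[
\mu^n=\Big(\sigma^{n-1}-\sum_i(T_i)_\#w_i^n\Big)+\Big(\sum_iw_i^n+C_1R^n-\sigma^n\Big)
\]
is non-negative on $B$. For $\varphi\in C_c^2(B)$,
\begin{equation}\label{eq:bal}
\int\varphi(\sigma^{n-1}-\sigma^n)-\sum_i\int\big(\varphi(T_i)-\varphi\big)w_i^n=\int\varphi(\mu^n-C_1R^n).
\end{equation}
Summing with a fixed cut-off $\varphi$, and using \eqref{eq:local} and \eqref{eq:R}, gives $\sum_n\|\mu^n\|_{L^1(B')}\le C$ for each $B'\Subset B$.

Now let $\varphi^n\in C_c^2(B')$ depend on $n$. Expand $\varphi^n(T_i)-\varphi^n$ in \eqref{eq:bal}, and replace $w_i^n$ by $\gamma_i(S^n)\sigma^n$ using \eqref{eq:w}. Since $\sum_n\tau\int_B(1+|\nabla p^n|)\sqrt{R^n}\le C\sqrt\tau$, we obtain
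\[
\Big|\sum_n\int\big(\varphi^n(\sigma^{n-1}-\sigma^n)-\tau\sigma^nu^n\cdot\nabla\varphi^n\big)\Big|\le C\sup_n\big(\|\varphi^n\|_\infty+\sqrt\tau\|\nabla\varphi^n\|_\infty+\tau\|D^2\varphi^n\|_\infty\big).
\]

\step{4}{Lipschitz test functions} Given $\varphi\in W^{1,\infty}_0(Q')$, take $\varphi^n=\omega_\tau*\varphi((n-1)\tau,\cdot)$. Summation by parts turns the first term into $\iint\sigma_\tau\,\omega_\tau*\partial_t\varphi$. For $t$ in the $n$-th step,
\[
\|\nabla\varphi^n-\omega_\tau*\nabla\varphi(t)\|_\infty+\tau\|D^2\varphi^n\|_\infty\le C\tau^{1/4}\|\nabla_{t,x}\varphi\|_\infty.
\]
This proves \eqref{eq:kru}. The last assertion follows by covering the unit ball of $W_0^{1,\infty}(Q')$ with finitely many small balls for the uniform norm.
\end{proof}

\section{Rigidity of the Pressure Gradient}\label{sec:rigid}

This section is independent of the scheme, and uses the notation of \S\ref{sec:func}. Let $g_\tau$ satisfy \eqref{eq:g}, let $\theta_\tau:Q\to[0,1]$ be measurable, and let $v_1,v_2\in L^2(Q;\R^d)$. Define the real symbols $\Lambda_i=\xi_0/a_i-\xi'\cdot v_i$.

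\begin{prop}[Rigidity]\label{prop:rigid}
Suppose that
\begin{equation}\label{eq:loc}
\big((1-k)\Lambda_1+k\Lambda_2\big)\big[|\theta-k|\big]=\big\langle|\theta-k|g\big\rangle\,\xi'\qquad\nu\text{-a.e.}
\end{equation}
for a countable family of measurable functions $k:Q\to[0,1]$, whose values at a.e.\ point are dense in $[0,1]$. Let $\mathcal D$ be the weak $L^1$ limit of
\[
\big(a_1\theta_\tau(v_1+g_\tau)+a_2(1-\theta_\tau)(v_2+g_\tau)\big)\cdot g_\tau.
\]
Then $\mathcal D\ge0$. If $\mathcal D=0$ a.e., then $g_\tau\to0$ strongly in $L^2(Q)$.
\end{prop}

\begin{proof}
Throughout, $0\le\varphi\in C_c(Q)$.

\step{1}{Continuity in $k$} The cosine coefficients of $\one_{(0,s)}$ on $(0,1)$ are $e_0(s)=s$ and $e_j(s)=\sqrt2\sin(\pi js)/(\pi j)$ for $j\ge1$. By Parseval's identity, for $s,k\in[0,1]$,
\[
\sum_{j\ge0}e_j(s)^2=s,\qquad|s-k|=s+k-2\sum_{j\ge0}e_j(s)e_j(k).
\]
Put $E_j=\langle e_j(\theta)g\rangle$, and define
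\[
N(k)=[\theta]-2\sum_je_j(k)[e_j(\theta)],\qquad h(k)=\langle\theta g\rangle+k-2\sum_je_j(k)E_j.
\]
The $L^2(\nu)$ norms of $E_j$ and $[e_j(\theta)]$ are $O(1/j)$. Hence, at $\nu$-a.e.\ point, both series converge uniformly in $k$. By Lemma \ref{lem:rules}(i)--(ii), we have $[|\theta-k|]=N(k)$ and $\langle|\theta-k|g\rangle=h(k)$ for measurable $k=k(t,x)$. By density and continuity, outside a single $\nu$-null set,
\begin{equation}\label{eq:allk}
\big((1-k)\Lambda_1+k\Lambda_2\big)N(k)=h(k)\,\xi'\qquad\forall k\in[0,1].
\end{equation}
Note that $N(0)=-N(1)=[\theta]$, $h(0)=\langle\theta g\rangle$ and $h(0)+h(1)=1$.

\step{2}{A sum of squares} Let $\kappa:Q\times\mathbb S^d\to[0,1]$ be any Borel function. Completing squares,
\[
\re h(\kappa)=\re h(0)-\sum_j|E_j|^2+\sum_j|E_j-e_j(\kappa)|^2.
\]
Apply Lemma \ref{lem:rules}(i) to $w=e_j(\theta)g$ and sum over $j$, keeping the weak limit only for $j=0$. This gives
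\[
\int\varphi\sum_j|E_j|^2\d\nu+\int_Q\varphi\,|\overline{\theta g}|^2\le\int_Q\varphi\,\overline{\theta|g|^2}=\int\varphi\,h(0)\d\nu.
\]
Consequently,
\begin{equation}\label{eq:pos}
\int_Q\varphi\,|\overline{\theta g}|^2\le\int\varphi\re h(\kappa)\d\nu.
\end{equation}

\step{3}{Choice of $\kappa$} By Lemma \ref{lem:rules}, $\int_Q\varphi\mathcal D=\int\varphi\,\mathfrak D\d\nu$, where
\[
\mathfrak D=a_1h(0)+a_2h(1)+(a_1v_1-a_2v_2)\cdot[\theta].
\]
Let $Z=\{\xi'=0\}$. Outside $Z$, adding the cases $k=0$ and $k=1$ of \eqref{eq:allk} gives $(\Lambda_1-\Lambda_2)[\theta]=\xi'$. Hence $\Lambda_1\ne\Lambda_2$, and
\[
[\theta]=\frac{\xi'}{\Lambda_1-\Lambda_2},\qquad h(0)=\frac{\Lambda_1}{\Lambda_1-\Lambda_2}\in\R,\qquad h(1)=\frac{-\Lambda_2}{\Lambda_1-\Lambda_2}.
\]
Since $a_i\Lambda_i=\xi_0-a_i\xi'\cdot v_i$, it follows that $\mathfrak D=0$ outside $Z$. There, let $\kappa$ be the point of $[0,1]$ nearest to $h(0)$. If $h(0)\in[0,1]$, then $(1-\kappa)\Lambda_1+\kappa\Lambda_2=0$, so $h(\kappa)=0$ by \eqref{eq:allk}. If $h(0)<0$, then $h(\kappa)=h(0)<0$. If $h(0)>1$, then $h(\kappa)=1-h(0)<0$. Thus $h(\kappa)\le0$ outside $Z$.

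On $Z$ we have $\Lambda_1\ne0$, so \eqref{eq:allk} with $k=0$ gives $[\theta]=0$. On $Z$, take $\kappa=0$ if $a_1\ge a_2$, and $\kappa=1$ otherwise. Then
\[
\mathfrak D=\min\{a_1,a_2\}+|a_1-a_2|\,h(\kappa)\qquad\text{on }Z.
\]

\step{4}{Conclusion} By \eqref{eq:pos} and Step 3,
\[
\int_Z\varphi\re h(\kappa)\d\nu\ge\int_Q\varphi\,|\overline{\theta g}|^2\ge0,\qquad\text{and so}\qquad\int_Q\varphi\mathcal D\ge\min\{a_1,a_2\}\int_Z\varphi\d\nu.
\]
This proves $\mathcal D\ge0$. If $\mathcal D=0$, then $\nu(Z)=0$, and therefore $\overline{\theta g}=0$. The terms of $\mathcal D$ which are linear in $g$ then vanish, leaving $0=\mathcal D\ge\min\{a_1,a_2\}\,\overline{|g|^2}$.
\end{proof}

\section{Passage to the Limit}\label{sec:limit}

We use the chain rule of Alt and Luckhaus \cite{AL}. Let $\varphi\ge0$ be smooth, with compact support in $(0,\infty)\times\R^d$. Suppose that $\Psi$ is convex and $C^1$, and that $\Psi'(S)\in L^2_tH^1_x$ near the support of $\varphi$. As $S$ is bounded and $\m\in L^2$ there, the equation $\partial_tS=\dv\m$ implies
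\begin{equation}\label{eq:chain}
\iint\Psi(S)\partial_t\varphi=\iint\m\cdot\nabla\big(\varphi\Psi'(S)\big).
\end{equation}
Indeed, $\Psi(S(t+\eps))-\Psi(S(t))$ lies between the products of $S(t+\eps)-S(t)$ with $\Psi'(S(t))$ and with $\Psi'(S(t+\eps))$. One multiplies by $\varphi/\eps$, uses \eqref{eq:weak}, and lets $\eps\to0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence of minimising movements and boundedness of $S$ follow from Lemma \ref{lem:cpt} and Proposition \ref{prop:upper}. We may extract further subsequences freely, since the limits to be identified are determined by $\varrho$. Let $\theta_\tau=\varrho_{1,\tau}/S_\tau$, with $\theta_\tau=0$ where $S_\tau=0$.

\step{1}{Upper bound on the dissipation} Let $0\le\eta\in C_c^\infty(0,\infty)$. Apply \eqref{eq:chain} with $\Psi'=\max\{f',\delta\}$ and $\varphi=\eta$ on $\overline\Omega$. Since $\m\cdot\nabla p\in L^1$, letting $\delta\to0$ gives
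\begin{equation}\label{eq:chainf}
\iint\eta'f(S)=\iint\eta\,\m\cdot\nabla p.
\end{equation}
By \eqref{eq:basic}, we may assume that $X_\tau$ converges weakly-$*$ to a measure $\mathcal X$ on $(0,\infty)\times\overline\Omega$. By \eqref{eq:X}, $\mathcal X\ge-C_0S$. Multiply \eqref{eq:energy} by $\eta((n-1)\tau)$, sum, and pass to the limit. With \eqref{eq:chainf}, this gives
\begin{equation}\label{eq:Xupper}
\int\eta\d\mathcal X\le\iint\eta\,\m\cdot\nabla p.
\end{equation}

\step{2}{The H-measure relations} Let $Q$ be regular, so that $\nabla p_\tau\rightharpoonup\nabla p$ in $L^2(Q)$. Any bounded sequence in $L^2$ has a subsequence whose squares become equi-integrable after it is set to zero on suitable sets of vanishing measure (the decomposition lemma, see \cite{FL}). Applying this to $\nabla(p_\tau-p)$ gives a sequence $g_\tau$ which satisfies \eqref{eq:g} with $\pi_\tau=p_\tau-p$. By \eqref{eq:moll}, Lemma \ref{lem:rules}(v) applies.

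For rational $\lambda>0$, put $k=b_1(S)/S$. At a.e.\ point, these values are dense in $[0,1]$. Let $v_i=\nabla q_i$ and $\vartheta=(1-k)/a_1+k/a_2$. The formula for $b_i'$ gives $a_1\gamma_1(S)=(1-k)/\vartheta$ and $a_2\gamma_2(S)=k/\vartheta$. Since $S_\tau\to S$ a.e., we have
\[
\sigma_\tau=S|\theta_\tau-k|,\qquad\sigma_\tau u_\tau=\frac S\vartheta\,|\theta_\tau-k|\big((1-k)v_1+kv_2+g_\tau\big),
\]
up to errors which are bounded in $L^2(Q)$ and tend to zero in $L^1(Q)$. Proposition \ref{prop:kru} and Lemma \ref{lem:rules}(iii), (v) give $\xi_0[\sigma]=\sum_{j\ge1}\xi_j[\sigma u^j]$. By Lemma \ref{lem:rules}(ii), (iv), this becomes \eqref{eq:loc} after multiplication by $\vartheta/S$. Thus Proposition \ref{prop:rigid} applies.

\step{3}{Lower bound on the dissipation} On $Q$, let
\[
\tilde\m_\tau=S\big(a_1\theta_\tau(v_1+g_\tau)+a_2(1-\theta_\tau)(v_2+g_\tau)\big).
\]
Then $\tilde\m_\tau-\m_\tau\to0$ in $L^1(Q)$. The sequence $\tilde\m_\tau\cdot(\nabla p+g_\tau)$ is equi-integrable, and converges weakly to $\m\cdot\nabla p+S\mathcal D$. By \eqref{eq:Xapprox}, its difference with $X_\tau$ tends to zero in measure. As $X_\tau\ge-C$, we conclude that
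\begin{equation}\label{eq:Xlower}
\mathcal X\ge\m\cdot\nabla p+S\mathcal D\ge\m\cdot\nabla p\qquad\text{on }Q.
\end{equation}
Hence $\mathcal X\ge\m\cdot\nabla p$ on $\mathcal O$. The same holds outside $\mathcal O$, since there $S=0$ a.e.\ by Proposition \ref{prop:lower}, so that $\m=0$ and $\mathcal X\ge0$. Comparing with \eqref{eq:Xupper}, we obtain $\mathcal X=\m\cdot\nabla p$ on $(0,\infty)\times\overline\Omega$.

\step{4}{Identification of the fluxes} Now \eqref{eq:Xlower} forces $\mathcal D=0$, and Proposition \ref{prop:rigid} gives $g_\tau\to0$. Therefore $\nabla p_\tau\to\nabla p$ in $L^1(Q)$ for every regular $Q$. The densities $\varrho_{i,\tau}$ are bounded on $Q$ and converge weakly, so $\m_i=a_i\varrho_i\nabla q_i$ on $\mathcal O$. Both sides vanish a.e.\ outside $\mathcal O$. Thus $\varrho$ is a weak solution.

\step{5}{Strong convergence} Work on $(t_0,t_1)\times\Omega$, and set
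\[
\tilde X_\tau=S\big(a_1\theta_\tau\nabla q_1+a_2(1-\theta_\tau)\nabla q_2\big)\cdot\nabla p.
\]
These functions are dominated by $CS(1+|\nabla p|^2)\in L^1$, and converge weakly to $\m\cdot\nabla p$. On $\mathcal O$, we have $X_\tau-\tilde X_\tau\to0$ in measure. Outside $\mathcal O$, we have $\tilde X_\tau=0$ and $X_\tau\ge-C_0S_\tau\to0$. Hence the negative part of $X_\tau-\tilde X_\tau$ tends to zero in $L^1$. Since $\iint\eta(X_\tau-\tilde X_\tau)\to0$ by Step 3, it follows that $X_\tau-\tilde X_\tau\to0$ in $L^1$. By \eqref{eq:X}, $S_\tau|\nabla p_\tau|^2$ is then equi-integrable, and tends to zero in $L^1$ outside $\mathcal O$. Vitali's theorem gives \eqref{eq:strong}.

\step{6}{Energy identity} By \eqref{eq:chainf} and \eqref{eq:weak}, we have $\frac{\mathrm d}{\mathrm dt}\mathrm E[\varrho]=-\sum_ia_i\int\varrho_i|\nabla q_i|^2$ in distributions on $(0,\infty)$. The scheme gives $\mathrm E[\varrho(t)]\le\mathrm E[\varrho^0]$. By lower semicontinuity, $\mathrm E[\varrho(t)]\to\mathrm E[\varrho^0]$ as $t\to0$, and \eqref{eq:EDE} follows.
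\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seg}]
Rescaling time, we take $a_1=a_2=1$. By Proposition \ref{prop:lower} and a partition of unity, it suffices to consider $0\le\varphi\in C_c^\infty(Q)$, with $Q\subset U$ regular.

\step{1}{The limiting entropy inequality} The functions $\theta_\tau$ take values in $[0,1]$, and their weak limit $\theta$ takes values in $\{0,1\}$. Hence $\varrho_{i,\tau}\to\varrho_i$ strongly on $Q$. The quantities
\[
\varrho_i^n\log\varrho_i^{n-1}(T_i)=L(\varrho_i^n)-\varrho_i^n\log\J_i
\]
are bounded in $L^4$, because $\varrho_i^n\le C$ and $\int\varrho_i^{n-1}\log^4\varrho_i^{n-1}\le C$. By \eqref{eq:hess}, the last term tends to zero in measure. So their interpolations converge in $L^2(Q)$ to $L(\varrho_i)=\varrho_i\log S$. Also, on $\{\varrho_i^n>0\}$, \eqref{eq:lip} gives
\[
\frac{\varphi(T_i)-\varphi}\tau=\nabla\varphi\cdot\nabla q_i+O(\sqrt\tau\,|\nabla q_i|).
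\]
Use $\varphi((n-1)\tau,\cdot)$ in \eqref{eq:boltz}, discard $\mathcal P^n$, and sum. By \eqref{eq:strong}, we may pass to the limit and obtain
\[
\iint\big(L(S)\partial_t\varphi-\log S\;\m\cdot\nabla\varphi\big)\ge\iint\Big(\nabla(\varphi S)\cdot\nabla p-\varphi\sum_i\varrho_i\Delta V_i\Big).
\]

\step{2}{Conclusion} By \eqref{eq:chain}, the left-hand side equals $\iint S^{-1}\m\cdot\nabla(\varphi S)$. Since $S^{-1}\m=\nabla p+\theta\nabla V_1+(1-\theta)\nabla V_2$, the inequality reduces to
\[
\iint\theta\dv\big(\varphi S\,\nabla(V_1-V_2)\big)\ge0.
\]
On $Q$, the function $S$ belongs to $L^2_tH^1_x$ and lies between two positive constants. We may therefore replace $\varphi$ by mollifications of $\varphi/S$ and pass to the limit, which proves the claim.
\end{proof}

\end{document}
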